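# A quantum model for Johnson noise with the least number of levels

Claude

*Autonomous unpublished manuscript*

***Abstract*— A resistor carries its current by discrete electrons, yet biasing it adds no shot noise to its Johnson noise. We give a Hamiltonian model with this property for any resistance $R$ and to any accuracy $\varepsilon$. It is a finite set of one-electron levels coupled by tunnelling to two terminals, with no inelastic scattering between them. We also find how many levels any such device needs. Unless $h/(q^2R)$ is an integer, the least number that keeps Ohm's law and the Nyquist noise over a given bias window is asymptotic to $c\ln^3(1/\varepsilon)$. The constant $c$ is an explicit ratio of elliptic integrals and does not depend on $R$. The same method shows that the least Fano factor of an $N$-level device at full bias is $\exp[-\pi\sqrt N+O(\ln N)]$, whereas the best chains of $N$ quantum dots reach only order $N^{-2}$.**

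## I. INTRODUCTION

The theorem of Callen and Welton [1] fixes the current noise of a resistor in thermal equilibrium at $S=4kT/R$. It does not say why this value survives when a current flows. Izpura [2] proposed that Johnson noise comes from random translocations of single electrons between the terminals, at the rate

$$\lambda=\frac{2kT}{q^2R},\tag{1}$$

and that a bias current adds no shot noise. That model postulates a separate, noiseless current for the bias. It has no Hamiltonian from which the two properties follow together.

To see the difficulty, try to build a resistor of $R=2h/q^2\approx51.6\ \mathrm{k\Omega}$. A barrier that transmits half of the electrons in one channel has this resistance, but at $qV=10kT$ its noise is about three times $4kT/R$. A fully open channel adds no noise under bias [3], but its resistance is $h/q^2$. A series of $n$ equal tunnel junctions, with thermalizing islands between them, gives

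$$S=\frac{4kT}{R}\,x\coth x,\qquad x=\frac{qV}{2nkT}.$$

This is the usual explanation by inelastic scattering [4]–[6]. A relative accuracy $\varepsilon$ then takes of order $\varepsilon^{-1/2}$ islands, each of them a reservoir. The case $n=1$ is what memoryless translocations give when they obey detailed balance.

Coherent devices offer another route. Timpanaro, Guarnieri and Landi [7] showed that the transmission with least noise at given mean currents is a union of fully open bands, and left its physical realization open. Chains of $N$ quantum dots approximate one such band [8]. Their Fano factor at full bias falls as $N^{-1}$ in the design of [9] and, numerically, as $N^{-1.86}$ in [10]. Yao [11] recently proved that $N^{-2}$ is the optimal order for chains and asked what can be reached beyond them. These works do not require Ohm's law over a range of bias, and their size bounds concern chains only.

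We treat every noninteracting device with $N$ levels and any number of channels, as defined in Section II. Let $g=h/(q^2R)$. Call a device an *$\varepsilon$-resistor* if

$$\Big|I-\frac VR\Big|\le\varepsilon\frac{|V|}R,\qquad\Big|S-\frac{4kT}R\Big|\le\varepsilon\frac{4kT}R\tag{2}$$

whenever both chemical potentials lie in a given window of width $wkT$. Thus it must work however the voltage is divided between the terminals. Put

$$L=\ln\frac1\varepsilon,\qquad \kappa=e^{-w/2},\qquad \ell=\frac{\pi K(\kappa)}{K(\sqrt{1-\kappa^2})},$$

where $K$ is the complete elliptic integral of the first kind, written as a function of its modulus.

**Theorem 1.** *Fix $w>0$ and a non-integer $g>0$. As $\varepsilon\to0$, the least number of levels of an $\varepsilon$-resistor is*

$$N(\varepsilon)=\frac{L^3}{2\pi^2\ell}+O(L^2\ln L).\tag{3}$$

*Independent levels, each coupled by tunnelling to both terminals, attain this. If $g$ is an integer, $g$ levels suffice for every $\varepsilon$.*

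For a wide window the coefficient of $L^3$ is close to $(w+\ln16)/(2\pi^4)$. No finite device is an exact resistor for non-integer $g$, but very accurate ones need few levels.

**Theorem 2.** *Let $F_N$ be the infimum of the full-bias Fano factor over conducting $N$-level devices without direct transmission. There are absolute constants $c,C>0$ such that*

$$cN^{-3}e^{-\pi\sqrt N}\le F_N\le CN^{5/2}e^{-\pi\sqrt N}.\tag{4}$$

Several tools below are classical. They are the conformal map of Zolotarev's problem [12], Markov's moment problem [13], the Sturm–Hurwitz count of sign changes, and the even–odd synthesis of filters [14]. The root-exponential approximation of one jump goes back to Newman [15], and its sharp integral rates are in [16], [17]. The upper bound in (4) carries those rates over to a Hamiltonian. To our knowledge, the law (3) and the lower bounds for arbitrary multichannel devices are new.

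Section II separates the two terms of the noise. Section III finds how much of the transmission a warm device can resolve. Section IV builds the resistor, and Section V shows that no device does better. Section VI recovers the rate (1) and proves Theorem 2.

## II. THERMAL NOISE AND PARTITION NOISE: TWO TERMS TO CONTROL

Energies are measured in units of $kT$ from the centre of the window $J=[-w/2,w/2]$. Constants $C,c>0$ may change from line to line, and depend only on $g$ and $w$ unless stated otherwise.

A *device* has a Hermitian $N\times N$ Hamiltonian $H$ and a constant matrix $M$ that couples its levels to finitely many channels of the terminals A and B. Its unitary scattering matrix is

$$s(E)=s_0\left[1-iM^\dagger(E-H_{\rm eff})^{-1}M\right],\qquad H_{\rm eff}=H-\tfrac i2MM^\dagger.\tag{5}$$

The constant unitary $s_0$ allows for direct transmission. None of $H$, $M$, $s_0$ depends on the bias. Spin is counted among the levels and channels, and time-reversal symmetry is not assumed.

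Let $r$ and $t$ be the reflection and transmission blocks for electrons coming from A. Let $\mathcal T_j(E)$ be the eigenvalues of $t^\dagger t$, and put

$$\tau=\sum_j\mathcal T_j,\qquad\sigma=\sum_j\mathcal T_j(1-\mathcal T_j).$$

Write $f(E)=1/(1+e^E)$, $f_{A,B}=f(E-\mu_{A,B})$ and $\Theta=-f'=1/(4\cosh^2(E/2))$. The voltage is $V=(kT/q)(\mu_A-\mu_B)$. The Landauer–Büttiker formulas for the current and its zero-frequency noise [3], [6] read

$$I=\frac{qkT}h\int_{\mu_B}^{\mu_A}G(\mu)\,d\mu,\qquad S=\frac{2q^2kT}h\big[G(\mu_A)+G(\mu_B)+Z\big],\tag{6}$$

where

$$G(\mu)=\int\tau(E)\,\Theta(E-\mu)\,dE,\qquad Z=\int\sigma\,(f_A-f_B)^2\,dE.$$

The terms $G$ in $S$ are the thermal noise, and $Z$ is the partition or shot noise. Letting $\mu_B\to\mu_A$ in the first condition of (2), and then using the second, shows that every $\varepsilon$-resistor satisfies

$$\sup_J|G-g|\le g\varepsilon,\qquad Z\le4g\varepsilon.\tag{7}$$

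Conversely, $\sup_J|G-g|\le g\varepsilon/2$ and $Z\le g\varepsilon$ imply (2).

So the channels must be almost open or almost closed at nearly all relevant energies, while their thermal average is the non-integer $g$. The transmission has to switch many times. We shall see that it needs about $L/\ell$ band edges, and that each edge costs about $L^2/(2\pi^2)$ levels.

## III. WHAT A WARM DEVICE RESOLVES OF ITS TRANSMISSION

On the strip $0<\operatorname{Im}\mu<\pi$ consider the map

$$\zeta(\mu)=c_w\int_{-w/2}^{\mu}\frac{d\mu'}{\sqrt{\cosh(w/2)-\cosh\mu'}},$$

with $c_w$ chosen so that $\zeta(w/2)=\pi$. With $y=e^{\mu'}$, its differential is a constant times $dy/\sqrt{y(y-\kappa)(\kappa^{-1}-y)}$. It is therefore a Schwarz–Christoffel map onto a rectangle. The integrals of the modulus of this expression over $[\kappa,\kappa^{-1}]$ and $[0,\kappa]$ are $2\sqrt\kappa\,K(\sqrt{1-\kappa^2})$ and $2\sqrt\kappa\,K(\kappa)$. Hence the rectangle has width $\pi$ and height $\ell$.

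The window $J$ goes to the bottom side, where we write $\varphi(\mu)=\zeta(\mu)$. The product $\varphi'\sin\varphi$ is bounded on $J$, because its factors behave as the powers $-1/2$ and $1/2$ of the distance to an endpoint. The rest of the real axis goes to the vertical sides. The line $E+i\pi$ goes to the top side $\vartheta(E)+i\ell$, where $\vartheta$ increases from $0$ to $\pi$ and

$$\vartheta'(E)=\frac{c_w}{\sqrt{\cosh(w/2)+\cosh E}}\le Ce^{-|E|/2}.\tag{8}$$

We regard functions of $E$ also as functions of $\vartheta$.

**Lemma 1.** *Let $u$ be bounded and piecewise continuous. Put $U(\mu)=\int u(E)\Theta(E-\mu)\,dE$ and $b_n=\frac2\pi\int_0^\pi u\sin n\vartheta\,d\vartheta$. Then*

$$|b_n|\le w\,e^{n\ell}\sup_J|U|.\tag{9}$$

*If $|u|\le1$ and $b_1=\dots=b_m=0$, then*

$$\sup_J|U|\le Cm^2e^{-m\ell}.\tag{10}$$

*Proof.* By the Poisson formula for the strip,

$$\Phi(x+iy)=\int\frac{u(E)\sin y}{2[\cosh(E-x)+\cos y]}\,dE$$

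is the bounded harmonic function equal to $0$ on the real axis and to $\pi u$ on the upper boundary. Differentiation gives $\partial_y\Phi=U$ on the real axis. Solving the same boundary problem in the rectangle gives

$$\Phi=\pi\sum_{n\ge1}b_n\sin(n\operatorname{Re}\zeta)\,\frac{\sinh(n\operatorname{Im}\zeta)}{\sinh n\ell}.$$

Inside $J$ we therefore have

$$U(\mu)=\pi\varphi'(\mu)\sum_{n\ge1}\frac{n\,b_n}{\sinh n\ell}\,\sin n\varphi(\mu).$$

Multiplying by $\sin n\varphi$ and integrating gives $b_n=\frac{2\sinh n\ell}{\pi^2n}\int_JU\sin n\varphi\,d\mu$, which implies (9). For (10), use $|b_n|\le2$ and $|\sin n\varphi|\le n\sin\varphi$ in the series. ∎

Thermal averaging thus damps the $n$th harmonic of the transmission by about $e^{-n\ell}$. At accuracy $\varepsilon$, only the first $L/\ell$ or so matter.

## IV. A RESISTOR MADE OF OPEN AND CLOSED BANDS

We first place the bands so as to cancel those harmonics. This is a case of Markov's moment problem [13].

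**Lemma 2.** *Let $0<\theta<1$ and $m\ge1$. There is a union $\Omega$ of at most $m/2+1$ energy intervals such that $u=1_\Omega-\theta$ has $b_1=\dots=b_m=0$.*

*Proof.* The ratio $\sin n\vartheta/\sin\vartheta$ is a polynomial of degree $n-1$ in $x=\cos\vartheta$. It is therefore enough to make $\int_{-1}^1(1_\Omega-\theta)x^j\,dx$ vanish for $0\le j<m$. Among real monic polynomials $\Pi$ of degree $m$, minimize

$$\int_{-1}^1\big[(1-\theta)\max(\Pi,0)+\theta\max(-\Pi,0)\big]dx.$$

This functional is at least $\min(\theta,1-\theta)\int|\Pi|$, so a minimizer exists. Since $\Pi$ has finitely many zeros, the derivative in the direction $x^j$ exists and equals $\int(1_{\{\Pi>0\}}-\theta)x^j\,dx$. It vanishes at the minimizer. Take $\Omega=\{\Pi>0\}$. Each gap between two of its intervals contains at least two zeros of $\Pi$, counted with multiplicity. ∎

For the 51.6 kΩ example, $\theta=1/2$, and one can take alternate bands with edges at $\vartheta=j\pi/(m+1)$.

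Next we build one band.

**Lemma 3.** *For every $\Lambda\ge3$ there is a device with one channel per terminal, $s_0=1$, diagonal $H$ and at most $\Lambda^2/\pi^2+2$ levels, whose transmission satisfies*

$$\int_{\mathbb R}\big|\mathcal T-1_{[-1,1]}\big|\,dE\le C\Lambda^5e^{-\Lambda},\tag{11}$$

*with an absolute constant $C$.*

*Proof.* The function $\psi(x)=-\ln|\tanh(x/2)|$ is positive, has integral $\pi^2/2$ and has a finite first absolute moment. Its truncation $\psi_\Lambda=\min(\psi,\ln\Lambda)$ has integral $\pi^2/2-O(1/\Lambda)$ and total variation $2\ln\Lambda$.

Take the density $\rho(x)=\max(\Lambda-|x|,0)/\pi^2$, whose mass is $\Lambda^2/\pi^2$. Define $x_j\in[-\Lambda,\Lambda]$ by $\int_{-\infty}^{x_j}\rho=j$, for $1\le j\le\lfloor\Lambda^2/\pi^2\rfloor$. The counting function of these points differs from the primitive of $\rho$ by less than one. Integration by parts, and then the Lipschitz bound on $\rho$, give

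$$\sum_j\psi(x-x_j)\ge(\psi_\Lambda*\rho)(x)-2\ln\Lambda\ge\frac{\Lambda-|x|}2-2\ln\Lambda-C\qquad(|x|\le\Lambda).$$

Put $E_j=\tanh(x_j/2)$ and

$$\beta(E)=\prod_j\frac{E-E_j}{1-E_jE}.$$

At $E=\tanh(x/2)$ we have $|\beta|=\exp[-\sum_j\psi(x-x_j)]\le1$ and $dE\le2e^{-|x|}dx$. Hence

$$\int_{-1}^1\beta^2\,dE\le C\Lambda^4\int_{-\Lambda}^{\Lambda}e^{-\Lambda+|x|}e^{-|x|}\,dx+4e^{-\Lambda}\le C\Lambda^5e^{-\Lambda}.$$

Choose $\mathcal T=1/(1+E^4\beta^2)$. For $|E|<1$ we have $1-\mathcal T(E)\le\beta(E)^2$. Since $\beta(1/E)=1/\beta(E)$, we also have $\mathcal T(1/E)\le E^2\beta(E)^2$. The errors inside and outside the band are thus each at most $\int_{-1}^1\beta^2$, which proves (11).

It remains to find the Hamiltonian. Write $\mathcal T=Q^2/(P^2+Q^2)$, with $P=E^2\prod(E-E_j)$ and $Q=\prod(1-E_jE)$. These polynomials have no common zero, so the monic polynomial $P+iQ$ has no real zero. Factor it into monic polynomials $D_+D_-$, with zeros in the upper and lower half-planes respectively. With a bar conjugating the coefficients, put

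$$s_+=D_+/\bar D_+,\qquad s_-=\bar D_-/D_-.$$

Each of these equals $1$ at infinity and has modulus one on the real axis. Unless it is constant, it has modulus less than one above the axis. Hence $s_\pm=(1-iX_\pm)/(1+iX_\pm)$, where $X_\pm$ is a real rational function that vanishes at infinity and has $\operatorname{Im}X_\pm\le0$ in the upper half-plane. Such a function has the form

$$X_\pm=\sum_j\frac{\gamma_j^\pm}{E-e_j^\pm},\qquad\gamma_j^\pm>0,\quad e_j^\pm\in\mathbb R,$$

here with $\deg D_\pm$ terms.

Place a level at each $e_j^\pm$, and let its row of $M$ be $\sqrt{\gamma_j^\pm}\,(1,\pm1)$. Then (5) equals $(1-iX)(1+iX)^{-1}$, with $X=\frac12M^\dagger(E-H)^{-1}M$. This matrix has eigenvalues $X_\pm$ on the vectors $(1,\pm1)$. Therefore

$$|t|^2=\frac{|s_+-s_-|^2}4=\frac14\left|\frac{P+iQ}{P-iQ}-1\right|^2=\mathcal T.$$

The number of levels is $\deg P\le\Lambda^2/\pi^2+2$. ∎

Shifting $H$ and rescaling $H$ and $M$ moves this band to any bounded interval. The error (11) is then multiplied by half the length of the interval.

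*Proof of the upper bound in Theorem 1.* Take

$$\theta=g-\lfloor g\rfloor,\qquad m=\lceil(L+3\ln L)/\ell\rceil,\qquad\Lambda=L+8\ln L,$$

and let $\Omega$ be given by Lemma 2. Realize each interval of $\Omega\cap[-2L,2L]$ by Lemma 3, on its own pair of channels. There are $O(L)$ intervals, and each contributes an error at most $CL\Lambda^5e^{-\Lambda}\le C\varepsilon L^{-2}$.

Add $\lfloor g\rfloor$ further pairs of channels. Give each pair one level at $E=0$, with row $\varepsilon^{-1/2}(1,1)$, so that its transmission is $1/(1+\varepsilon^2E^2)$.

The quantities $\tau$ and $\sigma$ add over these parallel devices. Moreover, $\mathcal T(1-\mathcal T)$ is at most the distance from $\mathcal T$ to either $0$ or $1$. With $\tau_0=\lfloor g\rfloor+1_\Omega$ we obtain

$$\int\big(|\tau-\tau_0|+\sigma\big)\,e^{-|E|}\,dE\le C\varepsilon/L.\tag{12}$$

For chemical potentials in $J$, both $\Theta(E-\mu)$ and $(f_A-f_B)^2$ are at most $Ce^{-|E|}$. Applying (10) to $u=\tau_0-g$ and using (12) gives

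$$\sup_J|G-g|\le C\varepsilon/L,\qquad Z\le C\varepsilon/L.$$

For small $\varepsilon$ this is an $\varepsilon$-resistor. Its number of levels is at most

$$\Big(\frac m2+1\Big)\Big(\frac{\Lambda^2}{\pi^2}+2\Big)+\lfloor g\rfloor=\frac{L^3}{2\pi^2\ell}+O(L^2\ln L).$$

If $g$ is an integer, the $g$ broad levels alone suffice, once they are made broad enough. ∎

## V. NO DEVICE DOES IT WITH FEWER LEVELS

A general device may mix many channels and open several of them at once. Its bands may also carry fine structure on every scale. The next lemma deals with the channels, and the two after it deal with the fine structure.

At each energy, let $\nu$ be a sum of independent Bernoulli variables with means $\mathcal T_j(E)$. It has mean $\tau$ and variance $\sigma$. For non-integer $g>0$, define

$$p(E)=\operatorname{Prob}(\nu>g),\qquad d=\operatorname{dist}(g,\mathbb Z).$$

Put $\chi(E)=1$ where $p\ge1/2$, and $\chi(E)=-1$ elsewhere.

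**Lemma 4.** *For any device with $N$ levels, $p$ is a rational function of degree at most $2N$. For all real $E$ and $E'$,*

$$p(1-p)\le\sigma,\qquad\chi\,(\tau-g)\ge\frac d2-\frac\sigma{2d},\qquad|\tau(E)-\tau(E')|\le4N.\tag{13}$$

*Proof.* Since $r^\dagger r+t^\dagger t=1$, the generating function of $\nu$ is $\langle z^\nu\rangle=\det(r^\dagger r+z\,t^\dagger t)$. By the Cauchy–Binet formula, each coefficient in $z$ is a sum of squared moduli of minors of $s(E)$. By (5) and the Schur complement formula, each minor is a polynomial of degree at most $N$ divided by $\det(E-H_{\rm eff})$. So $p$ is a polynomial of degree at most $2N$ divided by $|\det(E-H_{\rm eff})|^2$.

If $\nu'$ is an independent copy of $\nu$, then

$$2p(1-p)=\langle(1_{\nu>g}-1_{\nu'>g})^2\rangle\le\langle(\nu-\nu')^2\rangle=2\sigma.$$

Next, $\chi(\nu-g)\ge d$ with probability at least $1/2$. Cantelli's inequality then gives $\chi(\tau-g)\ge d-\sqrt\sigma$, and $\sqrt\sigma\le d/2+\sigma/(2d)$.

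Finally, $t(E)-t(\infty)$ has rank at most $N$. The difference between the values of $t^\dagger t$ at $E$ and at infinity thus has rank at most $2N$ and norm at most one. Hence $|\tau(E)-\tau(\infty)|\le2N$. ∎

The following sum rule uses Douglas's boundary form of the Dirichlet integral. Its integrand is nonnegative, so we may later discard any pairs of energies we wish.

**Lemma 5.** *Let $p$ be a nonconstant rational function of degree at most $2N$, with $0\le p\le1$ on the real axis. Put $v=\ln[p/(1-p)]$. Then*

$$\mathcal E=\iint\frac{[v(x)-v(y)]\,[p(x)-p(y)]}{(x-y)^2}\,dx\,dy\le4\pi^2N.\tag{14}$$

*Proof.* Real Möbius maps preserve the degree and the measure $dx\,dy/(x-y)^2$. We may therefore assume $0<p(\infty)<1$. Then $p/(1-p)$ has finite zeros $z_j$ and equally many finite poles $z_j'$, at most $2N$ of each, and

$$v(x)-v(\infty)=\sum_j\ln\left|\frac{x-z_j}{x-z'_j}\right|.$$

This function is square integrable. With the convention $\int e^{-i\xi x}(\cdot)\,dx$, its Fourier transform is

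$$\hat v(\xi)=\frac\pi{|\xi|}\sum_j\big[e_{z_j'}(\xi)-e_{z_j}(\xi)\big],\qquad e_z(\xi)=e^{-i\xi\operatorname{Re}z-|\xi\operatorname{Im}z|}.$$

The transform $\hat p$ of $p-p(\infty)$ is bounded and decays exponentially, because $p$ has no real pole.

Put $y=x+a$ in (14), apply Plancherel's theorem in $x$, and use $\int_{\mathbb R}2(1-\cos\xi a)a^{-2}da=2\pi|\xi|$. The integrals converge absolutely, and

$$\mathcal E=\int|\xi|\,\overline{\hat v}\,\hat p\,d\xi=2\pi^2\sum_j\big[\tilde p(z_j')-\tilde p(z_j)\big].$$

Here $\tilde p(z)$ is the Poisson average of $p$ at $\operatorname{Re}z+i|\operatorname{Im}z|$, or $p(z)$ itself when $z$ is real. It lies in $[0,1]$, so each term of the sum is at most one. ∎

**Lemma 6.** *Let $p$ be as in Lemma 5, and let $Y$ be an interval with $\int_Yp(1-p)\le\delta$. Suppose that for every step $0<a\le a_1$ and every $x_0$, the sign $\chi$ changes at least $m\ge1$ times along the grid $(x_0+a\mathbb Z)\cap Y$. Let $0<\eta\le1$ and $\alpha_1=\ln[\eta a_1/(8\delta)]$. If $\alpha_1\ge1$, then*

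$$N\ge\frac{(m-\eta)(\alpha_1-1)^2}{2\pi^2}.\tag{15}$$

*Proof.* Fix $a\le a_1$ such that $\alpha=\ln[\eta a/(8\delta)]\ge1$. Integrating over $x_0\in[0,a)$ shows that the set of $x$ with $x,x+a\in Y$ and $\chi(x)\ne\chi(x+a)$ has measure at least $ma$.

Since $p(1-p)\ge e^{-|v|}/4$, the part of $Y$ where $|v|\le\alpha$ has measure at most $4\delta e^\alpha=\eta a/2$. Remove those $x$ for which $x$ or $x+a$ lies in that part. A measure of at least $(m-\eta)a$ remains.

For the remaining $x$, one of $v(x)$ and $v(x+a)$ is above $\alpha$ and the other is below $-\alpha$. The numerator in (14) is then at least $2\alpha\tanh(\alpha/2)\ge2(\alpha-1)$. Counting both signs of $y-x$ and using $da/a=d\alpha$ gives

$$4\pi^2N\ge\mathcal E\ge4(m-\eta)\int_1^{\alpha_1}(\alpha-1)\,d\alpha=2(m-\eta)(\alpha_1-1)^2.\qquad∎$$

*Proof of the lower bound in Theorem 1.* Take any $\varepsilon$-resistor, with $\varepsilon$ small. We may assume $N\le L^4$, since otherwise there is nothing to prove.

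Put $u=\tau-g$. As $G(0)$ is an average of $\tau$, (7) and (13) give $|u|\le CL^4$. By (7) and (9), the harmonics of $u$ satisfy $|b_n|\le C\varepsilon e^{n\ell}$.

At $\mu_A=-\mu_B=w/2$ we have

$$f_A-f_B=\frac{\sinh(w/2)}{\cosh E+\cosh(w/2)}\ge ce^{-|E|}.$$

On $Y=[-12\ln L,\,12\ln L]$, the bound on $Z$ in (7) therefore gives

$$\int_Yp(1-p)\,dE\le\int_Y\sigma\,dE\le\delta,\qquad\delta=C\varepsilon L^{24}.\tag{16}$$

Set $m=\lfloor(L-2\ln L)/\ell\rfloor$ and $a_1=L^{-10}$. We claim that $\chi$ changes sign at least $m$ times along every grid in $Y$ with step $a\le a_1$.

Suppose that some grid has fewer changes. Choose an interior point $E_i$ of each cell whose ends have different signs, and form

$$\Psi(\vartheta)=c_0\sin\vartheta\prod_i\big[\cos\vartheta-\cos\vartheta(E_i)\big]=\sum_{n=1}^mc_n\sin n\vartheta.$$

Choose $c_0$ so that $\Psi$ has the sign $\chi$ at the grid points and $\int_0^\pi|\Psi|\,d\vartheta=1$. Then $|c_n|\le2/\pi$ and $|\Psi|\le m$. Consequently

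$$\Big|\int_0^\pi u\Psi\,d\vartheta\Big|\le\sum_{n\le m}|b_n|\le C\varepsilon e^{m\ell}\le CL^{-2}.\tag{17}$$

Call an energy *bad* if it lies outside the span of the grid, or in a closed cell on which $\chi$ is not constant. Each such cell contains a zero of $p-1/2$, so there are at most $4N$ of them. By (8), the bad energies have $\vartheta$-measure at most $C(L^{-6}+Na)\le CL^{-6}$. They contribute at most $CL^{-5}$ to $\int|\Psi|\,d\vartheta$, and at most $CL^{-1}$ to $\int|u\Psi|\,d\vartheta$.

At all other energies $\Psi=\chi|\Psi|$. The middle inequality of (13), together with (8) and (16), gives

$$\int_0^\pi u\Psi\,d\vartheta\ge\frac d2\,(1-CL^{-5})-Cm\delta-CL^{-1}.$$

The right side tends to $d/2>0$. This contradicts (17) and proves the claim. In particular, $p$ is not constant.

Now apply Lemma 6 with $\eta=1$, for which $\alpha_1=L-34\ln L-O(1)$. We obtain

$$N\ge\frac{(m-1)(\alpha_1-1)^2}{2\pi^2}\ge\frac{L^3}{2\pi^2\ell}-CL^2\ln L.\qquad∎$$

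## VI. TWO FURTHER TESTS: COUNTING STATISTICS AND FULL BIAS

The first test is whether the resistor of Section IV recovers the rate (1). The number of transferred electrons has the following cumulant generating function per unit time [18]:

$$\frac{kT}h\int\sum_j\ln\Big\{1+\mathcal T_j\big[f_A(1-f_B)(e^z-1)+f_B(1-f_A)(e^{-z}-1)\big]\Big\}\,dE.$$

Fix $n\ge2$, and now let the constants depend on $n$ too. The $n$th derivative of the logarithm at $z=0$ is a polynomial $\pi_n(\mathcal T_j)$, with $\pi_n(0)=0$ and coefficients $O(e^{-|E|})$. Hence

$$\pi_n(\mathcal T)=\mathcal T\pi_n(1)+O\big(\mathcal T(1-\mathcal T)e^{-|E|}\big).$$

At $\mathcal T=1$ the $z$-derivative of the logarithm is $f(E-\mu_A-z)-f(E-\mu_B+z)$. By (12), the $n$th cumulant per unit time is therefore

$$\frac{kT}h\Big[G^{(n-2)}(\mu_A)+(-1)^nG^{(n-2)}(\mu_B)+O(\varepsilon)\Big].$$

For $n=2$ this is $2gkT/h=\lambda$, up to a relative error $O(\varepsilon)$, at every bias in the window.

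For higher $n$, write $G-g=(\tau_0-g)*\Theta+(\tau-\tau_0)*\Theta$. By (12), the derivatives of the second term are $O(\varepsilon)$ on $J$. The first term is $O(\varepsilon)$ on $J$, and it is analytic and uniformly bounded for $|\operatorname{Im}\mu|\le\pi/2$. By Bernstein's approximation theorem, a polynomial of degree $O(L)$ matches it and its first $n$ derivatives to within $\varepsilon$ on $J$. Markov's inequality for that polynomial costs a factor $O(L^2)$ per derivative. Every cumulant of order $n\ge3$ is thus $O(\varepsilon L^{2n})$, in units of $kT/h$.

So the rate (1) survives as the growth rate of the variance. The transfers are not independent, however: Poisson translocations would have a fourth cumulant equal to $\lambda$ as well.

The second test is the limit $\mu_A\to+\infty$, $\mu_B\to-\infty$, where only shot noise is left. For a device with $t(\infty)=0$ and $\tau\not\equiv0$, (6) gives the Fano factor

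$$F=\lim\frac S{2qI}=\frac{\int\sigma\,dE}{\int\tau\,dE}.$$

*Proof of Theorem 2.* For large $N$, Lemma 3 with $\Lambda=\pi\sqrt{N-2}$ gives the upper bound. Small $N$ only affects the constant.

For the lower bound, rescale the energy so that $\int\tau=1$. We may assume $F\le1/(4N)$. Apply Lemma 4 with $g=1/2$. Since $t$ has rank at most $N$, we have $\nu\le N$ and hence $p\ge\tau/N$. Therefore

$$\int p\ge\frac1N,\qquad\int_{\{p<1/2\}}p\le2\int p(1-p)\le2F\le\frac1{2N}.$$

It follows that the set $\{p\ge1/2\}$ has measure at least $1/(2N)$. This set is bounded because $p(\infty)=0$, and it has at most $N$ components because $p$ has degree at most $2N$. One component is thus a closed interval of length at least $a_1=1/(2N^2)$.

Every grid of step $a\le a_1$ meets this interval and has $\chi=-1$ far out on both sides. It therefore has at least two sign changes. Apply Lemma 6 with $Y=\mathbb R$, $m=2$, $\eta=1/N$ and $\delta=F$. Whether or not $\alpha_1\ge1$, we get

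$$\ln\frac1{16N^3F}=\alpha_1\le1+\frac{\pi\sqrt N}{\sqrt{1-1/(2N)}}\le\pi\sqrt N+C.\qquad∎$$

The filter of Lemma 3 has $t=O(E^{-2})$, so the two columns of $M$ are orthogonal. In a suitable basis each terminal then couples to a single site of its own, as in the chains of [9]–[11]. The gain over $N^{-2}$ comes entirely from the internal couplings. They allow transmission zeros at finite energies, which a chain does not have.

## CONCLUSIONS

Discrete electrons, Ohm's law and a Johnson noise unaffected by bias are compatible to any accuracy in a finite coherent device. No separate noiseless current has to be postulated. The current flows through fully open bands that alternate with closed ones on a scale too fine for the thermal window to resolve, and its Joule heat is released in the terminals.

The least size of such a device is given by (3). Two of its three logarithms pay for making each band edge sharp, and the third pays for the number of edges. Only the quantized resistances escape this cost. At full bias, the least Fano factor falls as $e^{-\pi\sqrt N}$, up to powers of $N$.

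These results are asymptotic. They concern zero-frequency noise of noninteracting electrons, with wide-band terminals and a Hamiltonian independent of the bias. The construction needs finely tuned levels and band edges sharp on the scale $\varepsilon kT$, up to logarithms, so it is not a description of commercial resistors. Whether interactions can lower the cost (3) remains open.
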